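\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\bfa}{\mathbf a}\newcommand{\bfb}{\mathbf b}\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}\newcommand{\bfw}{\mathbf w}\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\vx}{\underline x}\newcommand{\vy}{\underline y}\newcommand{\vu}{\underline u}
\newcommand{\Ex}{\mathbb E}
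\newcommand{\Er}{E_{\mathrm r}}\newcommand{\Esp}{E_{\mathrm{sp}}}\newcommand{\Rcr}{R_{\mathrm{cr}}}
\newcommand{\ov}{\mathrm{ov}}

\title{The Reliability Function of MACs with Zero-Rate Users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best error exponent of a discrete memoryless multiple access channel (MAC) when the rate of at least one transmitter tends to zero. For an arbitrary channel law, we give single-letter formulas for
\begin{enumerate}
\item the reliability function at the origin of the capacity region, for any number of transmitters;
\item the reliability function of a two-user MAC when one rate tends to zero and the other exceeds a critical rate;
\item the zero-rate region of exponents of every single-hop network, including interference and broadcast channels, with input costs and list decoding.
\end{enumerate}
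The first formula is the multiuser counterpart of Berlekamp's zero-rate theorem (1964). To our knowledge, matching bounds were previously available only for a restricted class of MACs, and only under a conjecture of Nazari, Pradhan and Anastasopoulos (2009). Our converses use the equicoupled subcode extraction that Zhang (2021) developed for adversarial MACs. For the second formula, the extraction must preserve the rate of one codebook, and it must yield one time-sharing distribution that obeys both a Plotkin-type bound and a sphere-packing bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The capacity region of the discrete memoryless MAC was found by Ahlswede \cite{ahl} and Liao \cite{liao}. Inside this region the error probability can be made to decay exponentially in the blocklength. The best exponent at a rate pair is the \emph{reliability function} $E(R_1,R_2)$. It has been studied since the work of Slepian and Wolf \cite{sw}, and it is unknown in general.

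For a point-to-point channel, the classical theory \cite{gal65,sgb} determines the reliability function in two regimes. Above the critical rate, the random coding and sphere-packing exponents coincide. At rate zero, where both are usually loose, Berlekamp \cite{ber,sgb} proved that a channel $W$ with no zero-error capacity has
\begin{equation}
E(0^+)=\max_P\sum_{x,\tilde x}P(x)P(\tilde x)\,d(x,\tilde x),\qquad d(x,\tilde x):=-\log\sum_y\sqrt{W(y|x)W(y|\tilde x)}.
\label{eq:ber}
\end{equation}

One can bound the zero-rate exponent of a MAC by applying \eqref{eq:ber} after revealing one message to the receiver, or after letting the transmitters cooperate. These bounds are not tight (Section \ref{sec:warm}). A two-user decoder can err on the first message, on the second, or on both, and the inputs that are best against one kind of error may be poor against another. A tight converse has to control all three kinds by a single distribution, in which the inputs are conditionally independent.

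Zhang \cite{zhang} met the same difficulty in a different problem, namely deciding when an adversarial MAC admits positive zero-error rates. He resolved it by passing to a product subcode in which all joint types nearly agree, and showing that the common type must be close to a mixture of product distributions. We use this idea to determine $E(0^+,0^+)$ for every MAC. We then determine $E(0^+,R)$ for every $R$ above a critical rate. The latter describes a channel shared by a very short message and a high-rate stream.

\begin{remark}
\label{rk:max}
We work with the average error probability. Our codes attain the same exponents under the maximal error probability, so the formulas hold under both criteria.
\end{remark}

\section{Related work}
\subsection{Error exponents for MACs}
Random coding exponents were derived by Slepian and Wolf \cite{sw}, Gallager \cite{gal85}, Pokorny and Wallmeier \cite{pw}, and Liu and Hughes \cite{lh}. Expurgated exponents appear in \cite{nap14}, and sphere-packing bounds in \cite{har,npa15}.

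The work closest to our first result is that of Nazari, Pradhan and Anastasopoulos \cite{npa09,npa15}. They proved a minimum-distance upper bound on the maximal error exponent for a class of two-user MACs. Assuming a conjecture on the structure of multiuser codes, they sharpened it to a bound that is tight at zero rates. We need neither the conjecture nor a restriction on the channel.

\subsection{Zero-rate reliability of point-to-point channels}
The use of Ramsey's theorem for zero-rate exponents goes back to Blinovsky's work on list decoding \cite{bli}. Bondaschi and Dalai \cite{bd} simplified it by means of a theorem of Koml\'os \cite{kom}, and \cite{bgd} treats mismatched decoding. With one transmitter and one message, our converse at the origin is essentially the argument of \cite{bd}.

\subsection{Generalized Plotkin bounds}
Wang, Budkuley, Bogdanov and Jaggi \cite{wbbj} showed that every large code contains a pair of codewords whose joint type is nearly a mixture of i.i.d.\ distributions. This was extended to lists in \cite{zbj} and to code pairs in \cite{zhang}. Our Lemma \ref{lem:extract} is the version for arrays of codewords. It is a finite relative of the representation theorems for exchangeable arrays \cite{kal}; see \cite{tw} for sequences. Multiuser lists are described by their incidence patterns in \cite{cai,zhanglist}, and we do likewise.

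\subsection{Other networks}
Achievable exponents are known for broadcast channels \cite{ks,awm} and interference channels \cite{emo}. Regions of per-user exponents were studied for Gaussian channels in \cite{wpa}. We know of no earlier matching converse at zero rate for general networks.

\section{Overview of our results}
\begin{enumerate}
\item Theorem \ref{thm:origin} gives the zero-rate exponent region of any single-hop network. It is stated in terms of \emph{configurations}, which record how competing message tuples overlap, and \emph{good distributions}, which describe random codes.
\item Corollary \ref{cor:mac} makes the formula explicit for multiple access, interference and broadcast channels. For a two-user MAC, one maximizes the smallest of three average Bhattacharyya distances.
\item Theorem \ref{thm:axis} determines $E(0^+,R)$ above a critical rate. The formula balances a Bhattacharyya distance for the first user against a random coding exponent for the second.
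\end{enumerate}

\section{Organization of this paper}
Sections \ref{sec:not} to \ref{sec:def} fix notation, tools and the model. Section \ref{sec:warm} gives an example. Sections \ref{sec:conf} and \ref{sec:good} introduce configurations and good distributions. The theorems are stated in Section \ref{sec:main} and their proofs are outlined in Section \ref{sec:tech}. Section \ref{sec:ach} proves achievability, and Sections \ref{sec:conv1} and \ref{sec:conv2} prove the converses. Section \ref{sec:end} lists open problems.

\section{Notation}
\label{sec:not}
All alphabets are finite and logarithms are binary. We write $[N]=\{1,\dots,N\}$ and $|t|^+=\max\{t,0\}$. Random variables are bold and length-$n$ vectors are underlined. Superscripts on inputs index the transmitters. The set of distributions on $\cA$ is $\Delta(\cA)$. Conditional entropy, conditional divergence and mutual information are written $H(V|P)$, $D(V\|W|P)$ and $I(P,V)$, as in \cite{ck}. We write $V\ll W$ if $V$ vanishes wherever $W$ does.

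\section{Preliminaries}
\begin{fact}[Types {\cite[Ch.~2]{ck}}]
\label{fact:types}
Let $\underline a\in\cA^n$ have type $\tau$, and let $V$ be a conditional type from $\cA$ to $\cY$. The $V$-shell of $\underline a$ has size between $(n+1)^{-|\cA||\cY|}2^{nH(V|\tau)}$ and $2^{nH(V|\tau)}$. Each of its elements has probability $2^{-n(H(V|\tau)+D(V\|W|\tau))}$ under $W^{\otimes n}(\cdot|\underline a)$. There are polynomially many types.
\end{fact}

Any channel $V$ can be rounded to a conditional type $V'\ll V$ with $\|\tau V-\tau V'\|_1\le|\cA||\cY|/n$. Over channels $V\ll W$, the divergence $D(V\|W|\tau)$ is a uniformly continuous function of the joint distribution $\tau V$. We use both observations without further comment.

\begin{theorem}[Product Ramsey theorem {\cite[Sec.~5.1]{grs}}]
\label{thm:ramsey}
For all $K,\ell,N,c$ there is an $N_0$ with the following property. For every $c$-coloring of $\binom{[N_0]}{\ell}^K$, there are $N$-subsets $\cB_1,\dots,\cB_K$ of $[N_0]$ such that $\binom{\cB_1}{\ell}\times\dots\times\binom{\cB_K}{\ell}$ is monochromatic.
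\end{theorem}

The next lemma is due to Koml\'os \cite{kom}, up to constants.

\begin{lemma}
\label{lem:kom}
Let $\bfw_1,\dots,\bfw_{2h}$ be random variables on a common alphabet. Suppose that for all $p<p'$, the law of $(\bfw_p,\bfw_{p'})$ differs from a distribution $P$ by at most $\eta$ in every entry. Then for all $\alpha,\beta$,
\[
|P(\alpha,\beta)-P(\beta,\alpha)|\le\xi(h,\eta):=2\eta+2\sqrt{2/h+4\eta}.
\]
\end{lemma}
\begin{proof}
Let $f_1$ and $f_2$ be the fractions of the first $h$ and of the last $h$ variables that equal $\alpha$. Define $g_1,g_2$ in the same way for $\beta$. We have $\Ex f_s^2\le P(\alpha,\alpha)+\eta+1/h$ and $\Ex f_1f_2\ge P(\alpha,\alpha)-\eta$. Hence $\Ex(f_1-f_2)^2\le2/h+4\eta$, and the same bound holds for $g_1-g_2$. Next, $\Ex f_1g_2$ is within $\eta$ of $P(\alpha,\beta)$, and $\Ex g_1f_2$ is within $\eta$ of $P(\beta,\alpha)$. Finally, $|f_1g_2-g_1f_2|\le|f_1-f_2|+|g_1-g_2|$.
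\end{proof}

\section{Basic definitions}
\label{sec:def}
\subsection{Channel and coding}
\begin{definition}[Single-hop networks]
A network with $K$ messages, $T$ transmitters and $S$ receivers is specified as follows.
\begin{enumerate}
\item Transmitter $j\in[T]$ knows the messages indexed by $\cI_j\subseteq[K]$. It has an alphabet $\cX_j$, a cost function $g_j$ and a budget $\Gamma_j$. We put $\cX=\prod_j\cX_j$.
\item Receiver $r\in[S]$ observes the output of a memoryless channel $W_r$ from $\cX$ to $\cY_r$. It wants the messages indexed by a nonempty set $\cD_r\subseteq[K]$, and it has a list size $L_r\ge1$.
\end{enumerate}
The $K$-user MAC is the case $T=K$, $\cI_j=\{j\}$, $S=1$, $\cD_1=[K]$, $L_1=1$.
\end{definition}

\begin{definition}[Codes]
A code assigns a vector $\vx(m)\in\cX^n$ to each $m\in\prod_k[M_k]$. Its $j$-th component $\vx^j(m)$ depends only on $m_{\cI_j}$ and has average cost at most $\Gamma_j$. Receiver $r$ outputs at most $L_r$ candidates for $m_{\cD_r}$. We let $P_{\mathrm e,r}$ be the probability, for uniform $m$, that the true value is not among them.
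\end{definition}

\begin{definition}[Exponents]
A tuple $(E_r)_r\in[0,\infty)^S$ is \emph{achievable at rates} $(R_k)_k$ if there are codes with $M_k\ge2^{nR_k}$ and $P_{\mathrm e,r}\le2^{-n(E_r-o(1))}$ as $n\to\infty$. The \emph{zero-rate exponent region} $\cE$ is the closure of the set of tuples achievable at some rates that are all positive.

For a MAC, $E(R_1,\dots,R_K)$ is the supremum of the achievable exponents. It is nonincreasing in each rate, and an argument $0^+$ denotes the limit as that rate decreases to zero.
\end{definition}

\subsection{Additional technical assumptions}
We assume $\Gamma_j>\min g_j$ for every $j$. This includes the case of no cost constraint, which is the only one considered in Theorem \ref{thm:axis}. There is no feedback. The channel laws may have zero entries.

\section{Warmup example: binary noisy $\mathsf{AND}$ MAC}
\label{sec:warm}
Suppose that the product of two binary inputs is sent through a binary symmetric channel with crossover probability $\epsilon\in(0,1/2)$. Put $\delta=-\log\big(2\sqrt{\epsilon(1-\epsilon)}\big)$.

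\begin{theorem}
\label{thm:and}
This channel has $E(0^+,0^+)=8\delta/27$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:ex}.
\end{proof}

Revealing either message, or allowing cooperation, turns \eqref{eq:ber} into the weaker bound $\delta/2$. The loss arises because each user is heard only when the other sends a one.

\section{Configurations and their properties}
\label{sec:conf}
Throughout, $\ell=1+\max_rL_r$.

\begin{definition}[Arrays]
An \emph{$N$-array} is a map $a\colon[N]^K\to\cX$ whose $j$-th component depends only on the coordinates in $\cI_j$. The set of $N$-arrays is $\cA_N$. An \emph{index map} is a tuple $i=(i_1,\dots,i_K)$ of maps $i_k\colon[\ell]\to[N]$. It selects the $\ell$-array
\[
(a\circ i)(e)=a\big(i_1(e_1),\dots,i_K(e_K)\big),\qquad e\in[\ell]^K.
\]
We call $i$ \emph{injective} or \emph{increasing} if every $i_k$ is so. If $\bfa\sim Q$, then $Q_i$ denotes the law of $\bfa\circ i$.
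\end{definition}

Thus a code with $N$ values of each message is a sequence of $N$-arrays, one for each channel use.

\begin{definition}[Configurations]
A \emph{configuration} of receiver $r$ is a set $G\subseteq[\ell]^K$ of $L_r+1$ points with distinct projections onto $\cD_r$. We regard $r$ as part of the data of $G$. For $b\in\cA_\ell$, let
\[
\cY_G(b)=\{y\colon W_r(y|b(e))>0\text{ for all }e\in G\}.
\]
We call $G$ \emph{confusable} if $\cY_G(b)\neq\emptyset$ for every $b\in\cA_\ell$. In that case, for $\lambda\in\Delta(G)$ and $P\in\Delta(\cA_\ell)$, define
\[
c_{G,\lambda}(b)=-\log\sum_{y\in\cY_G(b)}\prod_{e\in G}W_r(y|b(e))^{\lambda_e},\qquad
F_G(P)=\max_{\lambda\in\Delta(G)}\sum_bP(b)\,c_{G,\lambda}(b).
\]
\end{definition}

The function $c_{G,\lambda}(b)$ is continuous and concave in $\lambda$. It lies between $0$ and $\log(1/w)$, where $w$ is the least positive entry of $W_r$. Hence $F_G$ is Lipschitz on the whole simplex.

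\begin{lemma}
\label{lem:ov}
Let $\underline b\in\cA_\ell^n$ have type $\tau$. For a configuration $G$ of receiver $r$, put
\[
\ov_G(\underline b)=\sum_{\vy}\min_{e\in G}W_r^{\otimes n}\big(\vy\,|\,\underline b(e)\big).
\]
\begin{enumerate}
\item If $G$ is not confusable and $\tau$ has full support, then $\ov_G(\underline b)=0$.
\item If $G$ is confusable, then $2^{-n(F_G(\tau)+o(1))}\le\ov_G(\underline b)\le2^{-nF_G(\tau)}$, uniformly in $\underline b$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, at some channel use no output is possible under all $e\in G$.

In the second case, only outputs lying in $\cY_G(b_t)$ at every time $t$ contribute. Bounding the minimum by the $\lambda$-weighted geometric mean gives the upper bound.

For the lower bound, put $W_e(y|b)=W_r(y|b(e))$. Let $V$ range over the channels with $V(\cdot|b)$ supported on $\cY_G(b)$. For fixed $\lambda$, the sum $\sum_e\lambda_eD(V\|W_e|\tau)$ is minimized by $V(\cdot|b)\propto\prod_eW_e(\cdot|b)^{\lambda_e}$, and its minimum is $\sum_b\tau(b)c_{G,\lambda}(b)$. The sum is convex in $V$ and linear in $\lambda$, so the minimax theorem gives
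\[
\min_V\max_{e\in G}D(V\|W_e|\tau)=F_G(\tau).
\]
Round a minimizer to a conditional type, and sum over its shell using Fact \ref{fact:types}.
\end{proof}

\section{The set of good distributions and its properties}
\label{sec:good}
\begin{definition}[Good distributions]
\label{def:good}
Let $\bfu$ be a random variable. Given $\bfu$, let $\bfv_{k,s}$ ($k\in[K]$, $s\in[\ell]$) be independent, with conditional laws that do not depend on $s$. Let $f(u,v_1,\dots,v_K)\in\cX$ be a function whose $j$-th component $f^j$ depends only on $u$ and $v_{\cI_j}$. The law of the $\ell$-array
\begin{equation}
\bfb(e)=f(\bfu,\bfv_{1,e_1},\dots,\bfv_{K,e_K})
\label{eq:good}
\end{equation}
is called \emph{good} if $\Ex\,g_j\big(f^j(\bfu,\bfv_{1,1},\dots,\bfv_{K,1})\big)\le\Gamma_j$ for all $j$. The set of good distributions is $\cG$.
\end{definition}

For a two-user MAC, these are the jointly good distributions of \cite{zhang}, with the input marginals left free. Let $\cG_N\subseteq\cG$ be the subset obtained when $\bfu$ is a random $N$-array, each $\bfv_{k,s}$ is uniform on $[N]$, and $f(u,v)=u(v)$. It is a polytope.

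\begin{proposition}
\label{prop:good}
\begin{enumerate}
\item Mixtures of laws of the form \eqref{eq:good} are again of that form.
\item Good distributions are invariant under permutations of $[\ell]$ in each of the $K$ coordinates.
\item Every $P\in\cG$ is within $\ell^1$ distance $K\ell^2/N$ of $\cG_N$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first property, append the mixing index to $\bfu$. The second is immediate. For the third, use $N$ conditionally independent copies of each $\bfv_{k,1}$ in \eqref{eq:good}, and let $Q$ be the law of the resulting $N$-array. Then $Q_i=P$ for every injective $i$. The average of $Q_i$ over all $i$ lies in $\cG_N$, and at most a fraction $K\ell^2/(2N)$ of the index maps are not injective.
\end{proof}

\section{A characterization of the reliability function}
\label{sec:main}
\subsection{All rates tend to zero}
\begin{theorem}
\label{thm:origin}
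For every single-hop network, $\cE$ is the closure of
\[
\bigcup_{P\in\cG}\big\{(E_r)_r\in[0,\infty)^S\colon E_r\le F_G(P)\text{ for all $r$ and all confusable configurations $G$ of receiver $r$}\big\}.
\]
\end{theorem}

By Proposition \ref{prop:good}, replacing $\cG$ with the polytope $\cG_N$ changes the region by $O(1/N)$.

Now suppose that transmitter $k$ knows only message $k$. A \emph{design} is a distribution $\pi=P_{\bfu}\prod_kP_{\bfx^k|\bfu}$ that meets the cost constraints in expectation. For nonempty $J\subseteq[K]$, obtain $\tilde\bfx$ from $\bfx=(\bfx^1,\dots,\bfx^K)$ by resampling the components in $J$, independently given $\bfu$. With $d$ as in \eqref{eq:ber}, define
\[
d_J(\pi)=\begin{cases}\Ex\,d(\bfx,\tilde\bfx),&\text{if $d(x,\tilde x)<\infty$ for all $x,\tilde x$ that agree outside $J$},\\ \infty,&\text{otherwise.}\end{cases}
\]
With several receivers, a superscript $(r)$ indicates that $d$ is computed from $W_r$.

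\begin{corollary}
\label{cor:mac}
Let all list sizes be one.
\begin{enumerate}
\item Every $K$-user MAC satisfies
\begin{equation}
E(0^+,\dots,0^+)=\max_\pi\min_{\emptyset\ne J\subseteq[K]}d_J(\pi),
\label{eq:mac}
\end{equation}
and $\bfu$ needs at most $2^K+K$ values.
\item For an interference channel ($\cI_k=\cD_k=\{k\}$), $\cE$ is the closure of the set of tuples such that, for some $\pi$, we have $E_r\le d^{(r)}_J(\pi)$ whenever $r\in J$.
\item For a broadcast channel ($T=1$, $\cI_1=[K]$), $\cE$ is the closure of the set of tuples such that, for some $P_{\bfu,\bfx}$ meeting the cost constraint, we have $E_r\le\Ex\,d^{(r)}(\bfx,\tilde\bfx)$ whenever $d^{(r)}$ is everywhere finite. Here $\bfx,\tilde\bfx$ are i.i.d.\ given $\bfu$.
\end{enumerate}
\end{corollary}
\begin{proof}
A configuration is a pair $\{e,e'\}$. Let $J$ be the set of coordinates in which $e$ and $e'$ differ. Under a good $P$, the pair $(\bfb(e),\bfb(e'))$ is exchangeable by Proposition \ref{prop:good}. So the concave function maximized in $F_G(P)$ is symmetric, and it peaks at $\lambda=(1/2,1/2)$. This gives $F_G(P)=\Ex\,d(\bfb(e),\bfb(e'))$.

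In the first two cases we may take $\bfv_{k,s}$ to be the input of transmitter $k$. Then $F_G(P)=d_J(\pi)$ for confusable $G$, and $d_J=\infty$ for the others. The finite $d_J$ and the costs are at most $2^K-1+K$ averages of continuous functions of $(P_{\bfx^k|\bfu=u})_k$. Carath\'eodory's theorem gives the cardinality bound and shows that the maximum is attained.

In the third case, pairs with $J=[K]$ give the upper bound. For the lower bound, let each $\bfv_{k,s}$ be uniform on $\mathbb Z_N$, and let $f$ depend only on $u$ and $\sum_kv_k$. Then any two entries of $\bfb$ are i.i.d.\ given $\bfu$. This realizes every rational $P_{\bfx|\bfu}$, and rounding towards a cheapest letter approximates all others within the budget.
\end{proof}

\subsection{One rate tends to zero}
Consider a two-user MAC $W$ without cost constraints. We abbreviate $d_{\{1\}}$ to $d_1$. For $\rho\ge0$, $P\in\Delta(\cX_2)$ and $x^1\in\cX_1$, put
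\[
e_\rho(P,x^1)=\min_V\big[D\big(V\|W(\cdot|x^1,\cdot)\,|\,P\big)+\rho I(P,V)\big],\qquad
E_0(\rho,\pi)=\Ex\,e_\rho(P_{\bfx^2|\bfu},\bfx^1).
\]
As a function of $\rho$, $e_\rho$ is concave, nondecreasing and $(\log|\cX_2|)$-Lipschitz, with $e_0=0$. Define
\[
\Er(R,\pi)=\max_{0\le\rho\le1}[E_0(\rho,\pi)-\rho R],\qquad \Esp(R,\pi)=\sup_{\rho\ge0}[E_0(\rho,\pi)-\rho R].
\]
Let $V$ range over channels $V(y|u,x^1,x^2)$ with $V\ll W$. The minimax theorem gives, for every $\kappa>0$,
\begin{equation}
\min_V\Big[D(V\|W|\pi)+\kappa\,\big|I_V(\bfx^2;\bfy|\bfx^1,\bfu)-R\big|^+\Big]=\max_{0\le\rho\le\kappa}[E_0(\rho,\pi)-\rho R].
\label{eq:dual}
\end{equation}
Finally, let $\Rcr$ be the supremum, over $P$ and $x^1$, of the right derivative of $e_\rho(P,x^1)$ at $\rho=1$.

\begin{theorem}
\label{thm:axis}
For every two-user MAC and all $0<R'<R$,
\begin{equation}
\sup_\pi\min\{d_1(\pi),\Er(R,\pi)\}\le E(0^+,R)\le\sup_\pi\min\{d_1(\pi),\Esp(R',\pi)\}.
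\label{eq:sandwich}
\end{equation}
In particular, for every $R>\Rcr$,
\begin{equation}
E(0^+,R)=\max_\pi\min\{d_1(\pi),\Er(R,\pi)\},
\label{eq:axis}
\end{equation}
and $\bfu$ needs at most three values.
\end{theorem}

To deduce \eqref{eq:axis} from \eqref{eq:sandwich}, take $\Rcr<R'<R$. Then $E_0(\rho,\pi)-\rho R'$ is nonincreasing for $\rho\ge1$, so $\Esp(R',\pi)=\Er(R',\pi)\le\Er(R,\pi)+R-R'$. Now let $R'\uparrow R$. For fixed $\rho$ only two averages over $\bfu$ matter, so Carath\'eodory's theorem gives the cardinality bound.

The capacity region meets the second axis in $[0,C_2]$, where $C_2=\max_{x^1,P}I(P,W(\cdot|x^1,\cdot))$. The next statement shows that \eqref{eq:axis} covers a nontrivial part of this segment.

\begin{proposition}
If $W$ has no zero entry and $C_2>0$, then $\Rcr<C_2$.
\end{proposition}
\begin{proof}
By concavity, $\Rcr\le\max_{P,x^1}e_1(P,x^1)$. Fix a maximizer and put $W'=W(\cdot|x^1,\cdot)$. If $I(P,W')=0$, then $e_1=0$. Otherwise let $V=(1-t)W'+tO$, where $O$ has uniform output on every input. Then $D(V\|W'|P)=O(t^2)$ and $I(P,V)\le(1-t)I(P,W')$. Taking $t$ small gives $e_1<I(P,W')\le C_2$.
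\end{proof}

\section{Overview of proof techniques}
\label{sec:tech}
\subsection{Proof techniques for achievability}
At small enough rates, \emph{every} configuration in a random code has nearly its expected joint type, so a union bound suffices. When the second rate is large, we fix the small codebook first. We then draw the large codebook from the sequences that are typical with every pair of words in the small one.

\subsection{Proof techniques for converse}
A subcode of constant size inherits the exponent of the code. As in \cite{zhang}, Ramsey's theorem makes its joint types nearly equal, and Lemma \ref{lem:kom} makes the common type nearly symmetric. We then count in two ways: the average type over all index tuples is close to the common type, and it is exactly a good distribution. We work with this average directly, so the dual witness of \cite{zhang} is not needed.

For Theorem \ref{thm:axis}, Ramsey's theorem cannot be applied to the second codebook, since that would destroy its rate. We keep a polynomial fraction of it, on which the joint type with the whole first subcode is constant. Each first codeword then yields its own sphere-packing bound. These bounds cannot be averaged as they stand, because their optimal parameters $\rho$ differ. We therefore include $\rho$ among the data that the extraction equalizes. At a common $\rho$, the bound is linear in the distribution.

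\section{Achievability}
\label{sec:ach}
\subsection{Achievability in Theorem \ref{thm:origin}}
Fix $P\in\cG$. Let $P_{\mathrm{low}}$ be the point mass on the constant array of cheapest letters. Let $P_{\mathrm{all}}$ be the law of a uniformly random $\ell$-array composed with a uniformly random index map. Both have the form \eqref{eq:good}, and $P_{\mathrm{all}}$ has full support. For small $\gamma>0$, the mixture
\[
(1-\gamma-\gamma^2)P+\gamma P_{\mathrm{low}}+\gamma^2P_{\mathrm{all}}
\]
is good, has full support, and meets the cost constraints strictly. By continuity of the $F_G$, we may assume that $P$ itself has these properties.

Let $M_k=\lceil2^{nR}\rceil$ for all $k$. Independently at each time, draw $\bfu$, then draw $M_k$ conditionally independent copies of $\bfv_{k,1}$ for each $k$, and define the codewords by $f$. For each injective index map into $\prod_k[M_k]$, the $n$ selected arrays are i.i.d.\ with law $P$. By Hoeffding's inequality, their type differs from $P$ by more than $\eta$ in some entry with probability at most $2|\cA_\ell|e^{-2n\eta^2}$.

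There are at most $\prod_kM_k^\ell$ index maps. So if $R>0$ is small in terms of $\eta$, then for all large $n$ there is a code in which all these types are within $\eta$ of $P$ in every entry. For small $\eta$, they all have full support, and all codewords meet the cost constraints.

Receiver $r$ scores each candidate for $m_{\cD_r}$ by the largest likelihood of a message tuple extending it. It outputs the $L_r$ best candidates. Suppose that it errs on $m$. Then there are $L_r$ tuples, each at least as likely as $m$, whose projections onto $\cD_r$ differ from one another and from that of $m$. Together with $m$, they form the image of a configuration $G$ under an injective index map.

For fixed competitors, this event has probability at most $\ov_G$. By Lemma \ref{lem:ov}, this is zero unless $G$ is confusable, in which case it is at most $2^{-n(F_G(P)-O(\eta))}$. There are at most $2^{nKRL_r+O(1)}$ choices of competitors. Letting $R$ and $\eta$ tend to zero completes the proof. \hfill$\square$

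\subsection{Achievability in Theorem \ref{thm:axis}}
Fix $\pi$, and let $\tilde\bfx^1$ be a conditionally independent copy of $\bfx^1$ given $\bfu$. By adding a rare value of $\bfu$ under which the inputs are uniform, we may assume that $(\bfx^1,\tilde\bfx^1,\bfx^2)$ has full support. This changes $\Er$, and $d_1$ if it is finite, arbitrarily little. Fix a small $\eta>0$. Below, $\zeta$ denotes a quantity that tends to zero with $\eta$.

\emph{Codebooks.} Draw $\vu$ i.i.d.\ from $P_\bfu$. Draw $M_1=\lceil2^{nR_1}\rceil$ words $\vx^1_i$ independently from $P_{\bfx^1|\bfu}^{\otimes n}(\cdot|\vu)$. Call a sequence $\vx^2$ \emph{admissible} if, for all $i\ne j$, the type of $(\vu,\vx^1_i,\vx^1_j,\vx^2)$ is within $\eta$ in every entry of the law of $(\bfu,\bfx^1,\tilde\bfx^1,\bfx^2)$.

Let $R_1>0$ be small in terms of $\eta$. By Hoeffding's inequality and a union bound, we can fix $\vu$ and the $\vx^1_i$ so that the admissible set has probability at least $1/2$ under $P_{\bfx^2|\bfu}^{\otimes n}(\cdot|\vu)$. Let $\mu$ be this law conditioned on admissibility. Then
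\begin{equation}
\mu(\vx^2)\le2\cdot2^{-n(H(\bfx^2|\bfu)-\zeta)}\quad\text{for all }\vx^2.
\label{eq:mu}
\end{equation}
Draw $M_2=\lceil2^{nR}\rceil$ words $\vx^2_m$ independently from $\mu$.

\emph{Decoding the second message.} The receiver minimizes the empirical conditional entropy $\hat H(\vx^2_m|\vu,\vx^1_i,\vy)$ over $(i,m)$, and keeps only $m$. We count ties between different values of $m$ as errors.

Condition on the transmitted codewords and on $\vy$. Let $V\ll W$ be the conditional type of $\vy$ given $\vu$ and these codewords, extended by $W$ to unused triples. Let $h$ be the empirical entropy of the transmitted pair. For each $j$, at most $2^{n(h+o(1))}$ sequences have empirical entropy at most $h$ given $(\vu,\vx^1_j,\vy)$. The transmitted pair is typical and $H(\bfx^2|\bfu)=H(\bfx^2|\bfu,\bfx^1)$, so
\[
H(\bfx^2|\bfu)-h\ge I_V(\bfx^2;\bfy|\bfx^1,\bfu)-\zeta.
\]
By \eqref{eq:mu} and a union bound, the conditional error probability is at most
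\[
2^{-n\left(|I_V(\bfx^2;\bfy|\bfx^1,\bfu)-R|^+-R_1-2\zeta-o(1)\right)}.
\]
The conditional type $V$ occurs with probability at most $2^{-n(D(V\|W|\pi)-\zeta)}$. Summing over $V$ and using \eqref{eq:dual} with $\kappa=1$, this step has exponent at least $\Er(R,\pi)-R_1-3\zeta$. We fix a second codebook that attains this bound.

\emph{Decoding the first message.} The receiver now applies maximum likelihood, given its estimate of the second message. When given the correct second message, this rule errs with probability at most $M_12^{-n(d_1(\pi)-\zeta)}$, by admissibility and the Bhattacharyya bound. If $d_1=\infty$, it never errs, because all the joint types have full support.

Letting $R_1$ and $\eta$ tend to zero proves the first inequality in \eqref{eq:sandwich}. If we discard the worse half of the second user's messages, every remaining pair has error probability at most $2M_1$ times the average. This justifies Remark \ref{rk:max}. \hfill$\square$

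\section{Converse in Theorem \ref{thm:origin}}
\label{sec:conv1}
We use only that the codes exist for infinitely many $n$ and that every $M_k$ tends to infinity. The main step is the following lemma.

\begin{lemma}
\label{lem:extract}
For every $\varepsilon>0$ there is an $N_0$ with the following property. For every $Q\in\Delta(\cA_{N_0})$, there are nonempty sets $\cB_1,\dots,\cB_K\subseteq[N_0]$ and an injective index map $i^\circ$ such that $\|Q_{i^\circ}-\bar Q\|_1\le\varepsilon$. Here $\bar Q$ is the average of $Q_i$ over all index maps with $i_k\colon[\ell]\to\cB_k$.
\end{lemma}

Its proof occupies the next two subsections.

\subsection{Subcode extraction}
Fix $\eta>0$ and an integer $h$, and put $N=2h+\ell$. Partition $\Delta(\cA_\ell)$ into finitely many cells of $\ell^1$ diameter at most $\eta$. Color each increasing index map $i$ by the cell that contains $Q_i$. If $N_0$ is large enough, Theorem \ref{thm:ramsey} gives sets $\cB_k$ of size $N$ such that all increasing maps into them have one color.

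From now on, index maps take values in these sets. Fix an increasing map $i^\circ$ and put $P^\circ=Q_{i^\circ}$. Then $\|Q_i-P^\circ\|_1\le\eta$ for every increasing $i$.

\subsection{Symmetry and double counting}
Fix $k\in[K]$ and $s\in[\ell-1]$. Let $\sigma$ act on $\ell$-arrays by exchanging slices $s$ and $s+1$ in coordinate $k$. We claim that
\begin{equation}
\|P^\circ-\sigma P^\circ\|_1\le|\cA_\ell|\,\xi(h,\eta)+2\eta.
\label{eq:sym}
\end{equation}

Fix all values of an increasing index map except $i_k(s)$ and $i_k(s+1)$, leaving $2h$ elements of $\cB_k$ free for these two. For free elements $p<p'$, let $i^{p,p'}$ be the resulting map. For $b\in\cA_\ell$, let $\phi(b)$ be $b$ with slice $s+1$ deleted, and let $\phi'(b)$ be $b$ with slice $s$ deleted. The map $b\mapsto(\phi(b),\phi'(b))$ is injective, and $\sigma$ exchanges its two components.

Let $\bfa\sim Q$. Let $\bfw_p$ be the restriction of $\bfa$ to the fixed indices, together with $p$ in coordinate $k$. Then
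\[
\big(\phi(\bfa\circ i^{p,p'}),\phi'(\bfa\circ i^{p,p'})\big)=(\bfw_p,\bfw_{p'}).
\]
So the laws of the pairs $(\bfw_p,\bfw_{p'})$ with $p<p'$ are within $\eta$ of one another. For any $i=i^{p,p'}$, Lemma \ref{lem:kom} gives $|Q_i(b)-Q_i(\sigma b)|\le\xi(h,\eta)$ for all $b$. This proves \eqref{eq:sym}.

Every injective index map is an increasing map composed with at most $K\ell^2$ adjacent transpositions. Each transposition is an $\ell^1$ isometry. Hence every injective $i$ satisfies
\[
\|Q_i-P^\circ\|_1\le\eta+K\ell^2\big(|\cA_\ell|\,\xi(h,\eta)+2\eta\big).
\]
At most a fraction $K\ell^2/(2N)$ of the index maps are not injective. Averaging over all of them gives
\[
\|\bar Q-P^\circ\|_1\le\eta+K\ell^2\big(|\cA_\ell|\,\xi(h,\eta)+2\eta+1/N\big).
\]
This is at most $\varepsilon$ when $\eta$ is small and $h$ is large, which proves Lemma \ref{lem:extract}. \hfill$\square$

\subsection{Bounding the exponents}
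Take codes with $M_k\to\infty$ and $P_{\mathrm e,r}\le2^{-n(E_r-o(1))}$. Fix $\varepsilon>0$, and let $N_0$ be given by Lemma \ref{lem:extract}.

Choose $N_0$ distinct values of each message at random, and keep the decoders unchanged. The expected average error of receiver $r$ on the resulting subcode is $P_{\mathrm e,r}$. By Markov's inequality, some choice has average error at most $(S+1)P_{\mathrm e,r}$ for every $r$. Each message tuple of that subcode then has error probability at most $(S+1)N_0^KP_{\mathrm e,r}$ at receiver $r$.

The subcode is a sequence of $n$ arrays in $\cA_{N_0}$. Passing to a subsequence of blocklengths, we may assume that its type converges to some $Q$. Apply Lemma \ref{lem:extract} to $Q$.

The distribution $\bar Q$ is good. Indeed, in Definition \ref{def:good} take $\bfu\sim Q$, let $\bfv_{k,s}$ be uniform on $\cB_k$, and put $f(u,v)=u(v)$. The expected costs are limits of averages of codeword costs, so they are within budget.

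Let $G$ be a confusable configuration of receiver $r$. Its image under $i^\circ$ consists of $L_r+1$ message tuples with distinct projections onto $\cD_r$. Whatever the output, the list misses one of these projections. So the $L_r+1$ error probabilities sum to at least $\ov_G$. By Lemma \ref{lem:ov} and the Lipschitz continuity of $F_G$,
\[
E_r\le F_G(Q_{i^\circ})\le F_G(\bar Q)+O(\varepsilon).
\]
The same $\bar Q$ serves all $r$ and $G$. Since $\varepsilon$ is arbitrary, Theorem \ref{thm:origin} follows. \hfill$\square$

\section{Converse in Theorem \ref{thm:axis}}
\label{sec:conv2}
Take codes with $M_1\to\infty$, $M_2\ge2^{nR}$ and average error at most $2^{-n(E-o(1))}$, where $0<E<\infty$. Fix $R'\in(0,R)$ and put $\kappa=E/(R-R')$. Fix $\eta>0$ and an integer $h$. Let $N_0$ be large in terms of $\kappa$, $\eta$, $h$ and the alphabets.

\subsection{A reduction that preserves the second rate}
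Keep the $N_0$ messages of the first user that have the smallest average error. Regard their codewords as one sequence $\underline w$ over the alphabet $\cX_1^{N_0}$. Classify the second user's messages $m$ by the joint type of $(\underline w,\vx^2_m)$, and let $\cM$ be a largest class.

There are polynomially many classes. Hence $|\cM|\ge2^{n(R-o(1))}$, and
\begin{equation}
\frac1{|\cM|}\sum_{m\in\cM}\Pr[\text{error}\mid i,m]\le2^{-n(E-o(1))}\qquad\text{for every }i\in[N_0].
\label{eq:each}
\end{equation}
Along a subsequence, the common joint type converges to the law of some pair $(\bfw,\bfx^2)$, where $\bfw=(\bfw_1,\dots,\bfw_{N_0})$. Let $\pi_i$ be the design with $\bfu=\bfw$, $\bfx^1=\bfw_i$ and this $\bfx^2$. Let $\tau_{ij}$ be the law of $(\bfw_i,\bfw_j,\bfx^2)$.

\subsection{Two families of bounds}
First suppose that $d_1$ is finite. Then $G=\{(1,1),(2,1)\}$ is confusable. The function $F_G$ depends only on the joint law of the three letters involved, and we regard it as a function $F$ of that law. For $i\ne j$ and $m\in\cM$, the error probabilities of $(i,m)$ and $(j,m)$ sum to at least $\ov_G$. So Lemma \ref{lem:ov} and \eqref{eq:each} give
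\begin{equation}
E\le F(\tau_{ij})\qquad\text{for all }i\ne j.
\label{eq:pair}
\end{equation}

The second family holds whether or not $d_1$ is finite.

\begin{lemma}
\label{lem:sp}
For every $i\in[N_0]$ there is a $\rho_i\in[0,\kappa]$ with $E\le E_0(\rho_i,\pi_i)-\rho_iR'$.
\end{lemma}
\begin{proof}
We use the standard sphere-packing count \cite[Ch.~10]{ck}. Under $\pi_i$, the input $\bfx^1$ is a function of $\bfu$. Take $V\ll W$ with $I_V(\bfx^2;\bfy|\bfu)<R$, and round it to a conditional type.

For $m\in\cM$, the shell of $(\underline w,\vx^2_m)$ has $2^{n(H(\bfy|\bfu,\bfx^2)+o(1))}$ elements. When $(i,m)$ is sent, these elements are equiprobable and have total probability $2^{-n(D(V\|W|\pi_i)+o(1))}$. All elements of all these shells have the same joint type with $\underline w$. So the union of the shells has size at most $2^{n(H(\bfy|\bfu)+o(1))}$.

The decoding sets are disjoint. On average over $m\in\cM$, the fraction of the shell that is decoded to $(i,m)$ is therefore at most $2^{n(I_V(\bfx^2;\bfy|\bfu)-R+o(1))}$, which tends to zero. By \eqref{eq:each}, $E\le D(V\|W|\pi_i)$.

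If instead $I_V(\bfx^2;\bfy|\bfu)\ge R$, then $\kappa\,|I_V(\bfx^2;\bfy|\bfu)-R'|^+\ge E$. So the left side of \eqref{eq:dual}, evaluated at $\pi_i$ and $R'$, is at least $E$. Take $\rho_i$ to be a maximizer on the right side.
\end{proof}

\subsection{Subcode extraction and averaging}
By the pigeonhole principle, there is a $\rho\in[0,\kappa]$ such that $|\rho_i-\rho|\le\eta$ for at least $N_0/\lceil\kappa/\eta\rceil$ indices $i$. Among these, Theorem \ref{thm:ramsey} with $K=1$ and $\ell=2$ gives a set $\cB$ of $2h$ indices such that the laws $\tau_{ij}$, for $i<j$ in $\cB$, are within $\eta$ of one another in $\ell^1$.

Define a design $\pi$ as follows. Put $\bfu=\bfw$ and keep $\bfx^2$. Let $\bfx^1$ be the entry of $\bfw$ at an independent, uniformly random index in $\cB$. Then $\bfx^1$ and $\bfx^2$ are independent given $\bfu$.

The designs $\pi$ and $\pi_i$ have the same law of $(\bfu,\bfx^2)$. Hence $E_0(\rho,\pi)$ is exactly the average of $E_0(\rho,\pi_i)$ over $i\in\cB$. Lemma \ref{lem:sp} now gives
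\begin{equation}
\Esp(R',\pi)\ge E_0(\rho,\pi)-\rho R'\ge E-\eta\,(\log|\cX_2|+R').
\label{eq:fin1}
\end{equation}

Suppose that $d_1$ is finite. Under $\pi$, the law of $(\bfx^1,\tilde\bfx^1,\bfx^2)$ is the average $\bar\tau$ of $\tau_{ij}$ over $\cB^2$. This law is symmetric in its first two letters, so $F(\bar\tau)=d_1(\pi)$. Apply Lemma \ref{lem:kom} to the variables $(\bfw_i,\bfx^2)$, $i\in\cB$. For any $i<j$ in $\cB$, we obtain
\[
\|\bar\tau-\tau_{ij}\|_1\le\eta+|\cX_1|^2|\cX_2|\,\xi(h,\eta)+1/h,
\]
where the last term accounts for the diagonal of $\cB^2$. Together with \eqref{eq:pair}, this gives
\begin{equation}
d_1(\pi)\ge E-O\big(\xi(h,\eta)\big).
\label{eq:fin2}
\end{equation}
If $d_1=\infty$, then \eqref{eq:fin2} is trivial.

The implied constant depends only on the channel. Letting $\eta\to0$ and $h\to\infty$ in \eqref{eq:fin1} and \eqref{eq:fin2} proves the second inequality in \eqref{eq:sandwich}. \hfill$\square$

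\section{Concluding remarks and open problems}
\label{sec:end}
\begin{enumerate}
\item We do not determine $E(0^+,R)$ for $0<R\le\Rcr$. This range contains the low-rate reliability problem for point-to-point channels, as one sees by giving the first user a separate noiseless link.
\item When both rates are positive, our results bound $E(R_1,R_2)$ from above only through monotonicity. A multiuser version of the straight-line bound \cite{sgb} that starts from \eqref{eq:mac} would be stronger. The obstacle is that a large list of message pairs need not contain a large product set.
\item Ramsey's theorem gives very slow convergence in the number of messages. We do not know the true speed at which the best exponent with $M$ messages per user approaches \eqref{eq:mac}.
\item Our converses need every input to be a function of the messages alone. They do not cover feedback, relaying or state information at the encoders.
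\end{enumerate}

\appendices
\section{Table of notation}
\begin{center}
\begin{tabular}{lll}
\hline
Notation&Meaning&Section\\ \hline
$\cE$&Zero-rate exponent region&\ref{sec:def}\\
$\cA_N$, $Q_i$&Set of $N$-arrays; law of a selected subarray&\ref{sec:conf}\\
$G$, $F_G$, $\ov_G$&Configuration, its exponent and its overlap&\ref{sec:conf}\\
$\cG$, $\cG_N$&Good distributions; an approximating polytope&\ref{sec:good}\\
$\pi$, $d_J(\pi)$&Design; average Bhattacharyya distance&\ref{sec:main}\\
$E_0$, $\Er$, $\Esp$, $\Rcr$&Exponents and critical rate of the second user&\ref{sec:main}\\ \hline
\end{tabular}
\end{center}

\section{Proof of Theorem \ref{thm:and}}
\label{app:ex}
Two input pairs are at distance $\delta$ if their products differ, and at distance $0$ otherwise. Let $p$ and $q$ be the conditional probabilities, given $\bfu$, that $\bfx^1=1$ and that $\bfx^2=1$. Then
\[
d_{\{1\}}=2\delta\,\Ex[p(1-p)q],\qquad d_{\{2\}}=2\delta\,\Ex[q(1-q)p],\qquad d_{\{1,2\}}=2\delta\,\Ex[pq(1-pq)].
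\]
The average of the first two is $\delta\,\Ex[pq(2-p-q)]$. The three factors sum to $2$, so this is at most $8\delta/27$ by the AM--GM inequality. At $p=q=2/3$, the first two distances equal $8\delta/27$, and the third equals $40\delta/81$, which is larger. The theorem follows from \eqref{eq:mac}. \hfill$\square$

\end{document}
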